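# A Dichotomy for Weighted Electoral Control under All Generalized Scoring Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faliszewski, Hemaspaandra and Hemaspaandra classified weighted control by adding and deleting voters for positional scoring rules. We classify weighted control for all generalized scoring rules and all standard control types. For each such rule on a fixed candidate set, each control problem is in P or is NP-complete, and a decidable geometric condition says which. Adding, deleting and partitioning voters each have their own condition. As an application, we show that the majority and majority-loser criteria together force NP-completeness for every resolute rule in the class.

## 1. Introduction

In electoral control, a chair tries to make a candidate win or lose by adding, deleting or partitioning voters or candidates [1, 7]. The basic question is which voting rules allow this to be done in polynomial time. We study weighted voters and a fixed number of candidates. As in [4], a budget limits the number of voters added or deleted, not their weight.

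### Previous results

Faliszewski, Hemaspaandra and Hemaspaandra [4] proved two general theorems about weighted constructive control by adding or deleting voters.

- For a positional scoring rule, both problems are in P if the scoring vector has at most two distinct entries. Otherwise they are NP-complete.
- For every Condorcet-consistent rule with at least three candidates, both problems are NP-hard.

To my knowledge these are the most general classifications known for weighted control. They do not cover instant runoff, plurality with runoff, Coombs or Bucklin, and they do not treat control by partition. The dichotomies for weighted manipulation [6], weighted bribery [3], and unweighted control with unboundedly many candidates [8, 9] are also restricted to positional rules.

The standard general class of voting rules is Xia and Conitzer's class of *generalized scoring rules* [14], also studied as hyperplane rules [11]. It contains the positional rules, the four rules just named, Copeland, maximin, ranked pairs, Schulze, Nanson and Baldwin. Yang [15] showed that *unweighted* control for this class is tractable when the number of candidates is fixed. He also raised the task of understanding NP-hardness at this level of generality.

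### New results

**Theorem 1.** Fix a candidate set and a generalized scoring rule with rational scores. For each of the 22 standard control types, in either the unique-winner or the nonunique-winner model, weighted control is in P or is NP-complete. An algorithm, given the rule and the control type, determines which case applies.

Theorem 3 gives the exact criteria. It has two further consequences.

- For adding voters, one of two extremes holds. Either, whenever control is possible, some optimal attack consists of a bounded number of intervals in the weight order of each ballot type, or it is NP-complete to decide whether any attack succeeds at all. In the second case no approximation ratio is achievable in polynomial time unless P = NP.
- Whenever adding voters is on the tractable side, so is deleting voters. The converse fails.

A rule satisfies the *majority criterion* if a candidate ranked first by more than half of the weight always wins. It satisfies the *majority-loser criterion* if a candidate ranked last by more than half of the weight never wins. It is *resolute* if every nonempty election has exactly one winner.

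**Theorem 2.** Let a resolute generalized scoring rule with rational scores on $m\ge3$ candidates satisfy both criteria. Then weighted constructive control by adding voters and by deleting voters are both NP-complete.

This covers instant runoff, plurality with runoff, Bucklin, and Coombs (with its usual majority stopping rule), under any fixed tie-breaking order.

### Related ideas

The closest mathematical precedent is the dichotomy of Shakiba, Sinclair-Banks and Zetzsche [12] for reaching semilinear targets with one counter. They derive hardness from "unbounded isolation" of target points, and our condition for adding voters is the analogue of theirs.

Control raises two further difficulties. First, all coordinates of the profile can change at once. Second, in deletion and partition no voter is fixed, so the chair can dismantle the election around an isolated point. Isolation is then insufficient for hardness, as an example in Section 7 shows. Most of our work addresses this second difficulty.

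The deletion algorithm uses list trimming in the style of Ibarra and Kim [10], with a trimming rule that we prove to be exact.

## 2. The model and the criteria

There are $d$ ballot types; for rankings, $d=m!$. Each voter has a type and a positive integer weight written in binary. For a set $S$ of voters, the *profile* $x(S)\in\mathbb R^d$ lists the total weight of each type. We write $e_i$ for the $i$th unit vector.

A set $\Omega$ is *conical* if there are linear forms $h_1,\dots,h_H$ with integer coefficients such that membership of $x$ in $\Omega$ depends only on the signs (negative, zero or positive) of $h_1(x),\dots,h_H(x)$. Such a set need not be convex, open or closed.

A generalized scoring rule maps the profile linearly to a score vector, and its outcome depends only on the weak order of the scores. With rational scores, this says exactly that the profiles producing each outcome form a conical set. When a control type holds elections on subsets of the candidates, we assume this for every subset.

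For a fixed conical set $\Omega$, consider three problems.

- **ADD(Ω).** Given $b\in\mathbb Z_{\ge0}^d$, voters $V$ and a number $k$, is there $S\subseteq V$ with $|S|\le k$ and $b+x(S)\in\Omega$?
- **DEL(Ω).** Given $V$ and $k$, is there $S\subseteq V$ with $|S|\le k$ and $x(V\setminus S)\in\Omega$?
- **PART(Ω),** for $\Omega\subseteq\mathbb R^d\times\mathbb R^d$. Given $V$, is there $S\subseteq V$ with $(x(S),x(V\setminus S))\in\Omega$?

All three are in NP. In the following definitions, all vectors are nonnegative and the parameters $\rho,\Lambda,M$ are reals that are at least 2.

**Needle.** A *$\rho$-needle* is a triple $(x,i,\delta)$ with $x\in\Omega$ and $0<\delta\le x_i$, such that
$$x+se_i\notin\Omega\qquad\text{whenever }\ \delta/\rho\le|s|\le\delta .$$

**Split needle.** Given $(y,y')$ and a type $i$, put $T=y_i+y_i'$. Let $U(y,y',i)$ be the set of reals $t$ for which $\Omega$ contains a point $(z,\,y+y'-z)$ with
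$$z_i=t,\qquad z_j\in\{0,\ y_j,\ y_j',\ y_j+y_j'\}\quad\text{for all }j\ne i.$$
Here $t$ may be any real number. A *split $\rho$-needle* is a tuple $(y,y',i,\delta)$ with $(y,y')\in\Omega$ and $0<\delta\le\min(y_i,y_i')$, such that $U(y,y',i)$ contains none of the numbers
$$0,\quad T,\quad y_i\pm s,\quad y_i'\pm s,\quad s,\quad T-s\qquad(\delta/\rho\le s\le\delta).$$

**Shielded needle.** A *shielded $(\Lambda,M,\rho)$-needle* is a $\rho$-needle $(x,i,\delta)$ together with a number $w\ge\delta$ and vectors $D,\eta$ such that:

- **(S1)** $\Lambda\eta_j\le D_j\le M\eta_j$ and $D_j\le x_j$ for all $j$, and $\Lambda w\le D_i$.
- **(S2)** $\alpha-\gamma+se_i\notin\Omega$ whenever $s\in[w/2,\Lambda w]$ and, for every $j$,
$$\alpha_j\in\{x_j,D_j\},\qquad \gamma_j\in\{0\}\cup[\eta_j,\Lambda\eta_j].$$

To interpret this, think of type $j$ as one voter of weight $x_j-D_j$ together with at most $M$ voters of weight about $\eta_j$. A hard instance will be encoded by type-$i$ voters of weight about $w$. Condition (S2) says that the chair cannot win by saving deletions on these voters and spending them elsewhere.

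**Theorem 3.** Let $\Omega$ be conical.

**(a)** If there is a $\rho$-needle for every $\rho$, then ADD(Ω) is NP-complete, even with no budget. Otherwise it is in P.

**(b)** If there is a split $\rho$-needle for every $\rho$, then PART(Ω) is NP-complete. Otherwise it is in P.

**(c)** Suppose that for every $\Lambda$ there is an $M$ such that for every $\rho$ there is a shielded $(\Lambda,M,\rho)$-needle. Then DEL(Ω) is NP-complete. Otherwise it is in P.

*Proof of Theorem 1 from Theorem 3.* Candidate control is in P, since the chair has boundedly many actions.

For voter control, fix the distinguished candidate and let $\Omega$ be the set of profiles that meet the chair's goal. This set is conical. The same holds for partition, with ties either promoted or eliminated, because both subelections and every possible final round are determined by signs of linear forms in the two profiles.

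The control problem is in P if it is in P for each of the finitely many distinguished candidates. It is NP-complete if it is NP-complete for one of them. Finally, each condition in Theorem 3 is a first-order sentence over the ordered field of reals, so it is decidable by Tarski's theorem [13]. ∎

## 3. Tools

**Source problems.** PARTITION asks whether positive integers $a_1,\dots,a_n$ with sum $2K$ have a subset of sum $K$. It is NP-complete, and remains so if the subset must contain exactly half of the integers [5].

**Monotonicity.** Each kind of needle remains a needle when $\rho$ or $\Lambda$ is decreased, or $M$ is increased.

**Computing needles.** Fix $\Omega$. For given integer parameters, each kind of needle is defined by a formula of linear real arithmetic with a bounded number of variables and inequalities. Only the coefficients depend on the parameters. Fourier–Motzkin elimination and back substitution therefore find a rational needle, if a needle exists, with a bounded number of arithmetic operations. This takes time polynomial in the bit length of the parameters.

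Our reductions may use rational weights, since multiplying all weights by a common denominator does not change the answer.

**Polynomial growth.** A function $f:[2,\infty)\to\mathbb R$ that is first-order definable over the real field is bounded by a power of $t$ for all large $t$ [2, Proposition 2.6.1]. If $f$ is also nondecreasing, there is therefore a positive integer $c$ with
$$f(t)<t^c\qquad\text{for all }t\ge2.\tag{1}$$

**Spirals.** A set $U\subseteq\mathbb R$ *has at most $H$ breakpoints* if there are at most $H$ reals such that membership in $U$ is constant on every interval avoiding them. The restriction of $\Omega$ to any line has at most $H$ breakpoints.

A *$\rho$-spiral* is a sequence $s_1,\dots,s_L$ with $s_l<0$ for odd $l$, $s_l>0$ for even $l$, and $|s_{l+1}|\le|s_l|/\rho$.

**Lemma 4.** Suppose $U$ has at most $H$ breakpoints and contains no term of a $\rho$-spiral of length $2H+2$. Then there is an odd $l$ such that, with $\delta=|s_l|$, the set $U$ contains no $s$ with $\delta/\rho\le|s|\le\delta$.

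*Proof.* The $H+1$ intervals $I_l=[\,|s_{l+1}|,|s_l|\,]$ with $l$ odd are disjoint. So one of them contains the absolute value of no breakpoint. Membership in $U$ is then constant on $I_l$, which contains $s_{l+1}$, and on $-I_l$, which contains $s_l$. Both intervals therefore avoid $U$. ∎

**Breaks and pivots.** Order the voters of each type by nonincreasing weight. Given a set $S$, position $j$ of a type is a *break* if exactly one of its voters $j$ and $j+1$ lies in $S$. Voter $j$ is then a *pivot*. Successive pivots of a type lie alternately inside and outside $S$.

Let $\Phi(S)$ be the pair (number of breaks, sum of their positions), totalled over all types. We compare these pairs lexicographically. To *flip* a voter is to change whether it belongs to $S$.

**Lemma 5.** Flipping a nonempty set of pivots of one type decreases $\Phi$.

*Proof.* Let $X$ be the set of breaks of that type, and let $F\subseteq X$ be the flipped positions. Flipping voter $j$ toggles the breaks at $j$ and, if $j>1$, at $j-1$. So the new break set is contained in $(X\setminus F)\cup\{j-1:j\in F\}$. Its size is no larger and its sum is smaller. ∎

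## 4. Adding voters: proof of Theorem 3(a)

**Hardness.** Given a PARTITION instance, compute a $2K$-needle $(x,i,\delta)$. Let $b=x-\delta e_i$, and offer type-$i$ voters of weights $\delta a_l/K$.

Adding the voters indexed by $J$ gives the profile $x+se_i$, where
$$s=\frac{\delta}{K}\Big(\sum_{l\in J}a_l-K\Big).$$
If $J$ has sum $K$, this profile is $x\in\Omega$. Otherwise $\delta/K\le|s|\le\delta$, and the profile lies outside $\Omega$.

**Algorithm.** Suppose there is no $\rho$-needle for some integer $\rho\ge2$. In a yes-instance, choose a solution $S$ that minimizes $\Phi$, and put $x=b+x(S)$. We claim that every type has at most $C=(3\rho)^{2H+2}$ breaks.

Suppose instead that type $i$ has $N>C$ pivots, with weights $u_1\ge\dots\ge u_N$. Call a pair of indices $a<a'$ a *swap* if its length $a'-a$ is odd. Flipping both pivots of a swap preserves $|S|$. It changes $x_i$ by $-(u_a-u_{a'})$ if pivot $a$ is in $S$, and by $u_a-u_{a'}$ otherwise. By Lemma 5 and the choice of $S$, the resulting profile lies outside $\Omega$. In particular, the change is nonzero.

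An index interval of length at least $3\rho\ell$, where $\ell$ is a positive integer, contains $\rho$ consecutive subintervals of length $3\ell$. Across one of them the weight drops by at most $1/\rho$ of the drop across the whole interval. Discarding at most one index at each end of this subinterval gives a swap of length at least $\ell$, with whichever sign we choose.

Start with $[1,N]$ and repeat this step $2H+2$ times, each time inside the previous swap. Choose the signs alternately, beginning with a negative one. The changes form a $\rho$-spiral that avoids $\{s:x+se_i\in\Omega\}$. Its negative terms have absolute value at most $x_i$. Lemma 4 now gives a $\rho$-needle, a contradiction.

With $n$ voters, only $O(n^{dC})$ sets have at most $C$ breaks in every type. The algorithm tests all of them. ∎

Taking $k$ to be the optimum gives the structural statement in the introduction.

## 5. Partitioning voters: proof of Theorem 3(b)

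**Hardness.** Given a PARTITION instance, compute a split $2K$-needle $(y,y',i,\delta)$. Create the following voters, omitting any of weight zero:

- for each $j\ne i$, two type-$j$ voters of weights $y_j$ and $y_j'$;
- two type-$i$ voters of weights $y_i-\delta/2$ and $y_i'-\delta/2$;
- type-$i$ *item voters* of weights $\delta a_l/(2K)$.

A solution of the PARTITION instance gives the pair $(y,y')\in\Omega$.

Suppose the instance has no solution, and consider any partition of the voters. The weight $\theta$ of the item voters on the first side is a multiple of $\delta/(2K)$ in $[0,\delta]$, and $\theta\ne\delta/2$. The total type-$i$ weight on that side is one of
$$\theta,\qquad y_i+(\theta-\delta/2),\qquad y_i'+(\theta-\delta/2),\qquad T-(\delta-\theta).$$
None of these lies in $U(y,y',i)$. The definition of $U$ covers every placement of the other voters, so the partition fails.

**Algorithm.** Suppose there is no split $\rho$-needle for some integer $\rho\ge2$. Put
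$$H'=6\cdot4^{d-1}H,\qquad L=2H'+2,\qquad r_l=(2\rho)^{L-l}\quad(1\le l\le L).$$
In a yes-instance, choose a solution $S$ that minimizes $\Phi$, and let $(y,y')$ be its pair of profiles. We claim that every type has fewer than $2r_1+2$ breaks. Enumeration then solves the problem in polynomial time.

Suppose type $i$ has $N\ge2r_1+2$ breaks, and write $U=U(y,y',i)$. Exchanging the two sides within one type, or placing a whole type on one side, does not increase $\Phi$. The choice of $S$ therefore gives the following.

> (∗) If a reassignment of the type-$i$ voters decreases $\Phi$, then their new weight on the first side is not in $U$.

In particular, $0,T\notin U$. Define
$$U^*=\{s:\ \text{at least one of }y_i+s,\ \ y_i'-s,\ \ |s|,\ \ T-|s|\text{ lies in }U\}.$$
The set $U$ has at most $4^{d-1}H$ breakpoints, so $U^*$ has at most $H'$.

Let $P_r$ be the total weight of the $r$ lightest type-$i$ pivots in $S$. Let $P'_r$ be the same quantity for the pivots outside $S$. For $1\le r\le r_1$, neither $s=-P_r$ nor $s=P'_r$ lies in $U^*$. Indeed, (∗) applies to each of the four numbers:

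- Flipping these $r$ pivots gives first-side weight $y_i+s$, and decreases $\Phi$ by Lemma 5. Then exchanging the sides of type $i$ gives $y_i'-s$.
- Placing these $r$ pivots on one side and all other type-$i$ voters on the other gives $|s|$ or $T-|s|$. This leaves at most $2r<N$ breaks in type $i$.

Since the pivots alternate between the sides, $P_{r+1}\ge P'_r$ and $P'_{r+1}\ge P_r$. Since we sum the lightest pivots, $P_{\rho r}\ge\rho P_r$ and $P'_{\rho r}\ge\rho P'_r$. As $r_l\ge\rho(r_{l+1}+1)$, it follows that
$$-P_{r_1},\ P'_{r_2},\ -P_{r_3},\ \dots,\ P'_{r_L}$$
is a $\rho$-spiral that avoids $U^*$.

Lemma 4 gives $\delta=P_r$, with $r\le r_1$, such that $U^*$ contains no $s$ with $\delta/\rho\le|s|\le\delta$. Moreover, $\delta\le y_i$ and $\delta\le P'_{r+1}\le y_i'$. So $(y,y',i,\delta)$ is a split $\rho$-needle, a contradiction. ∎

## 6. Deleting voters: proof of Theorem 3(c)

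### 6.1 Hardness

Assume the condition in (c). Let $f(\Lambda)$ be the infimum of the $M\ge2$ for which shielded $(\Lambda,M,\rho)$-needles exist for all $\rho$. This function is finite, definable and nondecreasing. By (1), there is a $c$ such that shielded $(\Lambda,\Lambda^c,\rho)$-needles exist for all $\Lambda$ and $\rho$.

Take an equal-cardinality PARTITION instance $a_1,\dots,a_{2q}$, and put $\bar a_l=2qa_l-\sum_ja_j$. These integers sum to zero. The question is whether some $q$ of them sum to zero.

Compute a shielded needle with
$$\Lambda=2q,\qquad M=\Lambda^c,\qquad \rho=2+2\sum_l|\bar a_l|.$$
Put $D'_j=D_j$ for $j\ne i$, and $D'_i=D_i-qw$. By (S1), $D'_i\ge D_i/2$. So whenever $D_j>0$, we have $0<\eta_j\le D'_j\le M\eta_j$. Create the following voters:

- for each $j$ with $x_j>D_j$, one type-$j$ voter of weight $x_j-D_j$;
- for each $j$ with $D_j>0$, exactly $\lfloor D'_j/\eta_j\rfloor$ *filler voters* of type $j$, of equal weight and of total weight $D'_j$;
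- $2q$ *item voters* of type $i$, of weights $w+\delta\bar a_l/\rho$.

Each type has at most $M$ filler voters, and their weights lie in $[\eta_j,2\eta_j]$. Item weights are positive because $\delta\le w$. The construction takes polynomial time, and the total profile is $x+qwe_i$. Set the budget to $q$.

Suppose the chair deletes the item voters indexed by $J$, and possibly other voters. Put
$$s=(q-|J|)\,w-\frac{\delta}{\rho}\sum_{l\in J}\bar a_l .$$
The last term has absolute value less than $\delta/2\le w/2$.

If $|J|=q$, no other voter is deleted, and the profile is $x+se_i$. If $\sum_{l\in J}\bar a_l=0$, this is $x\in\Omega$. Otherwise $\delta/\rho\le|s|\le\delta$, and the profile lies outside $\Omega$.

If $|J|<q$, then $s\in[w/2,\Lambda w]$. The deleted filler weight $\gamma_j$ of type $j$ is zero or lies in $[\eta_j,2q\eta_j]$. The profile is $\alpha-\gamma+se_i$ with $\alpha_j\in\{x_j,D_j\}$, so it lies outside $\Omega$ by (S2).

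Thus the chair can succeed exactly when the PARTITION instance has a solution.

### 6.2 Optimal solutions supply their own shields

The next lemma is the main step. It converts the optimality of a deletion set, with arbitrary weights, into conditions (S1) and (S2).

**Lemma 6.** Fix $\Omega$ and an integer $\Lambda\ge2$. There is a constant $N$ with the following property.

Let $V$ have $n$ voters, and let $S$ be a minimum-size set with $x=x(V\setminus S)\in\Omega$. Suppose type $i$ contains $N$ kept voters and $N$ deleted voters such that each of these kept voters is at least as heavy as each of these deleted voters. Suppose all of them have weight at least $\omega$.

Then there are $w\ge\omega$, $D$ and $\eta$ that satisfy (S1) and (S2) with $M=2\Lambda n$.

*Proof.* We will choose the parameters at widely separated scales. Every point in (S2) will then have the same sign vector as a profile reached by fewer than $|S|$ deletions.

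Let the integer $\kappa\ge1$ bound the absolute values of the coefficients of $h_1,\dots,h_H$. Put
$$\Gamma=(d+2)\kappa,\qquad B=4\Lambda\Gamma^2,\qquad Z=2^dH+d+1,\qquad Q=\Lambda B^Z.$$
Choose a positive integer $E$ with $(1-1/Q)^E\le1/(QB)$, and put
$$R=2EZ,\qquad C=d(R+B^Z)+1,\qquad N=R+\Lambda CB^Z.$$

We construct lists of *options*. Each option has a *core* $[\ell,u]\subset(0,\infty)$ and a *band* $[\ell/\Gamma,\Gamma u]$. Each list will contain $Z$ options with pairwise disjoint bands.

**Step 1: options for a type $j$.** Let $b_1\ge b_2\ge\cdots$ be the weights of its kept voters, and put $T_r=\sum_{l>r}b_l$. There are three cases.

*Small type: at most $R$ voters are kept.* Set $D_j=\eta_j=0$. No list is needed. Call the set of all its kept voters the *head*.

*Flat type: more than $R$ voters are kept, and $b_{r+1}\le T_r/Q$ for some $r$ with $0\le r\le R$.* Fix such an $r$. The head consists of the $r$ heaviest kept voters, and $D_j=T_r$.

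At least $Q$ kept voters follow the head. The first $B^Z$ of them have total weight at most $D_j/\Lambda\le D_j/2$. The kept voters after these therefore have total weight at least $D_j/2$. Hence each of the first $B^Z$ weighs at least $D_j/(2n)$.

For $l=1,\dots,Z$, option $l$ takes as its *sample* the $B^l$ lightest of these $B^Z$ voters. If the sample has weight $g$, the option sets $\eta_j=g$ and has core $[g,\Lambda g]$. Then $\Lambda\eta_j\le D_j\le2n\eta_j$. Successive sample weights grow by a factor of at least $B$, so the bands are disjoint.

*Steep type: more than $R$ voters are kept, and $b_{r+1}>T_r/Q$ for all $r$ with $0\le r\le R$.* Then $T_{r+1}<(1-1/Q)T_r$ for all these $r$.

There is one option for each $r\in\{0,2E,\dots,2E(Z-1)\}$. Its head consists of the $r$ heaviest kept voters, and it sets
$$D_j=T_r,\qquad \eta_j=D_j/(2\Lambda).$$
Its sample is the single kept voter in position $r+E+1$, of weight $g=b_{r+E+1}$. Its core is $[g,D_j]$. By the choice of $E$,
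$$g\le T_{r+E}\le D_j/B\le\eta_j,\qquad T_{r+2E}\le\frac{T_{r+E}}{QB}<\frac gB .$$
The second chain of inequalities shows that the bands are disjoint.

In every case the head has weight $x_j-D_j$. The head and sample are disjoint and together contain at most $R+B^Z$ voters.

**Step 2: options for $w$.** For $l=1,\dots,Z$, option $l$ lets $w$ be the total weight of the $CB^l$ lightest of the $N$ given deleted voters. Its core is $[w/2,\Lambda w]$. Successive values grow by a factor of at least $B$, so these bands are also disjoint.

Every option has $w\ge\omega$. Type $i$ is not small, and at least $N-R=\Lambda CB^Z$ of the given kept voters lie outside its head. Hence $D_i\ge\Lambda w$. So (S1) holds with $M=2\Lambda n$ for every choice of options.

**Step 3: choosing the options.** Call $v\in\mathbb R^d$ a *corner* if $v_j\in\{x_j,D_j\}$ for flat types and $v_j\in\{x_j,0\}$ for all other types. The corners do not depend on the options.

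Discard every option whose band contains $|h_a(v)|$ for some form $h_a$ and some corner $v$. There are at most $2^dH$ such numbers. So each of the at most $d+1$ lists retains at least $d+1$ options.

Now choose one option from each list so that the chosen bands are pairwise disjoint. This can be done greedily. Select the remaining band with the smallest right endpoint, and remove its list. Any remaining band that meets it contains this endpoint, so at most one band must be removed from each other list. Repeat. No list runs out before its turn.

**Step 4: verifying (S2).** Let $y=\alpha-\gamma+se_i$ be a point as in (S2). Modify $S$ as follows:

- restore the deleted voters whose total weight is $w$;
- for each $j$ with $\alpha_j\ne x_j$, delete the head of type $j$;
- for each $j$ with $\gamma_j>0$, delete the sample of type $j$.

This restores at least $C$ voters and deletes at most $C-1$. By the minimality of $S$, the resulting profile $y'$ is not in $\Omega$. We have $y'=\alpha-\gamma'+we_i$, where $\gamma'_j$ is the sample weight if $\gamma_j>0$ and is zero otherwise.

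Define a corner $v$ by $v_j=0$ if $j$ is steep and $\alpha_j\ne x_j$, and by $v_j=\alpha_j$ otherwise. Write
$$y=v+\xi+se_i,\qquad y'=v+\xi'+we_i.$$
For each $j$, either $\xi_j=\xi'_j=0$, or these two numbers have the same sign and both absolute values lie in the chosen core of type $j$. To see this, consider the two cases.

- If $v_j=\alpha_j$, the numbers are $-\gamma_j$ and $-\gamma'_j$. For a flat or steep type, the core contains both $[\eta_j,\Lambda\eta_j]$ and the sample weight. For a small type, both numbers are zero.
- Otherwise $j$ is steep, and the numbers are $D_j-\gamma_j$ and $D_j-\gamma'_j$. Both lie in $[D_j/2,D_j]$, which is inside the core.

Similarly, $s$ and $w$ both lie in the core chosen for $w$.

Let $h(z)=\sum_jc_jz_j$ be one of the defining forms. Compare the two sums
$$h(y)=h(v)+\sum_jc_j\xi_j+c_is,\qquad h(y')=h(v)+\sum_jc_j\xi'_j+c_iw .$$
Each has $d+2$ terms, and corresponding terms have the same sign. A nonzero term belonging to a core $[\ell,u]$ has absolute value in $[\ell,\kappa u]$.

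The chosen bands are disjoint, and none contains $|h(v)|$. So any two nonzero terms of one sum differ in absolute value by a factor greater than $\Gamma/\kappa=d+2$, and their order is the same in both sums. If any term is nonzero, the largest term therefore determines the sign of both sums.

Thus $y$ and $y'$ have the same sign vector, and $y\notin\Omega$. ∎

### 6.3 Large sets contain spirals

**Lemma 7.** Let $\sigma,W\ge2$ be integers, and put $G=1+\sigma\lceil\log_2W\rceil$. Every set $X\subseteq\{0,\dots,W\}$ with $|X|\ge(2G)^L$ contains elements $t,t_1,\dots,t_L$ such that $t_1-t,\dots,t_L-t$ is a $\sigma$-spiral.

*Proof.* Put $X_0=X$. For $l=1,\dots,L$, let $t_l$ be the minimum of $X_{l-1}$ if $l$ is odd, and its maximum if $l$ is even. Group the other elements of $X_{l-1}$ by their distance from $t_l$, using the ranges
$$\big[(1+1/\sigma)^j,\ (1+1/\sigma)^{j+1}\big),\qquad j=0,1,\dots$$
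Since $(1+1/\sigma)^\sigma\ge2$, there are at most $G$ groups. Let $X_l$ be a largest group. Then
$$|X_l|\ge\frac{|X_{l-1}|}{2G},\qquad \operatorname{diam}X_l\le\frac{|t_l-t|}{\sigma}\quad\text{for all }t\in X_l.$$
So $X_L$ is nonempty; choose $t\in X_L$. The differences $t_l-t$ have the required signs. For $l<L$, both $t$ and $t_{l+1}$ lie in $X_l$, so $|t_{l+1}-t|\le|t_l-t|/\sigma$. ∎

### 6.4 The algorithm

Suppose the condition in (c) fails. By monotonicity, there is an integer $\Lambda\ge2$ such that, for every $M$, some $\rho$ admits no shielded $(\Lambda,M,\rho)$-needle. The infimum of these $\rho$ is a definable nondecreasing function of $M$. By (1), there is a $c$ such that
$$\text{for every }M\ge2,\text{ there is no shielded }(\Lambda,M,M^c)\text{-needle}.\tag{2}$$

Let $N$ be the constant from Lemma 6, and let $L=2H+2$. For an instance with $n\ge1$ voters, put
$$M=2\Lambda n,\qquad \rho=M^c,\qquad \sigma=n\rho.$$
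Write $\mathrm{wt}(A)$ for the total weight of a set $A$ of voters.

For each type $i$, and each $r$ from zero to the number of type-$i$ voters, compute a list $\mathcal L_{i,r}$ of subsets of the type-$i$ voters after position $r$. Start with $\{\varnothing\}$. For each such voter $u$ in turn, do the following.

1. For each listed set $A$, add $A\cup\{u\}$ to the list.
2. Among listed sets of equal size and equal weight, retain only one.
3. While there are listed sets $A,A_1,\dots,A_L$ of equal size such that the numbers $\mathrm{wt}(A_l)-\mathrm{wt}(A)$ form a $\sigma$-spiral, discard $A$.

The number $\sigma$ is polynomial in $n$, and $L$ is constant. By Lemma 7, applied to the weights of the listed sets of each size, the lists have polynomial size throughout. They can therefore be computed in polynomial time.

Let $\mathcal F_i$ consist of all sets $P\cup A$, over all $r$, where $A\in\mathcal L_{i,r}$ and $P$ is a subset of the first $r$ type-$i$ voters having at most $4N$ breaks among those voters. This family has polynomial size.

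The algorithm tries every way of keeping one member of $\mathcal F_i$ for each $i$. It accepts if some choice deletes at most $k$ voters and gives a profile in $\Omega$.

**Correctness.** Every accepted instance is a yes-instance. Conversely, take a minimum-size successful deletion set, and fix a type $i$. We show that its kept type-$i$ voters can be replaced by a member of $\mathcal F_i$, preserving success and optimality and leaving the other types unchanged. Doing this for each type in turn completes the proof.

If type $i$ has at most $4N$ breaks, its kept set already belongs to $\mathcal F_i$.

Otherwise, let $r$ be the position of its $4N$th break, and let $\omega$ be the weight of voter $r$. Freeze the choices for the first $r$ voters of type $i$, and for all other types. Of the first $2N$ pivots, $N$ are kept. Of the next $2N$ pivots, $N$ are deleted. So Lemma 6 applies, with this $\omega$, to every optimal solution that agrees with the frozen choices.

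Call a set of type-$i$ voters after position $r$ *good* if keeping exactly that set, together with the frozen choices, gives an optimal solution. We claim that throughout the computation of $\mathcal L_{i,r}$, some listed set can be extended by unprocessed voters to a good set.

This holds at the start, and steps 1 and 2 preserve it. Suppose it first fails when step 3 discards $A$. Then there is a set $A'$ of unprocessed voters such that $A\cup A'$ is good but no $A_l\cup A'$ is good. Let $x\in\Omega$ be the profile of the solution given by $A\cup A'$. The sets $A_l$ have the same size as $A$, so
$$x+\big(\mathrm{wt}(A_l)-\mathrm{wt}(A)\big)e_i\notin\Omega\qquad(1\le l\le L).$$

Lemma 4 gives a number $\delta_0$ with $0<\delta_0\le\mathrm{wt}(A)$ such that $x+se_i\notin\Omega$ whenever $\delta_0/\sigma\le|s|\le\delta_0$. Every voter in $A$ has weight at most $\omega$, so $\mathrm{wt}(A)\le\min(x_i,n\omega)$.

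Put $\delta=\delta_0/n$. Since $\delta/\rho=\delta_0/\sigma$, the triple $(x,i,\delta)$ is a $\rho$-needle, and $\delta\le\omega$. Lemma 6 supplies $w\ge\omega\ge\delta$, $D$ and $\eta$ that make it a shielded $(\Lambda,M,\rho)$-needle. This contradicts (2).

So the final list contains a good set. Its union with the kept voters among the first $r$ is the required member of $\mathcal F_i$. This completes the proof of Theorem 3. ∎

## 7. Applying the criteria

Every shielded needle is a needle. So the hardness condition for deleting implies the one for adding, as claimed in the introduction. The following test verifies both at once.

**Lemma 8.** Let $F$ be a set of types, and let $\Omega_F$ be the set of nonnegative profiles in $\Omega$ supported on $F$. Suppose points $x^{(n)}\in\Omega_F$ converge to $x^*$. Suppose also that there are $i\in F$ and $0<r<x^*_i$ such that:

1. for each $\varepsilon>0$ and all large $n$, we have $x^{(n)}-se_i\notin\Omega$ for every $s\in[\varepsilon,r]$;
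2. for every $s\in(0,r]$, the point $x^*+se_i$ lies outside the closure of $\Omega_F$.

Then ADD(Ω) and DEL(Ω) are NP-complete.

*Proof.* Given $\Lambda$, put $\delta=w=r/\Lambda$. We take $x=D=x^{(n)}$ and $\eta=x/M$.

By condition 2, the compact segment $x^*+[w/2,r]e_i$ has positive distance from $\Omega_F$. Every point in (S2) is nonnegative, is supported on $F$, and lies within $\|x-x^*\|+\Lambda\|x\|/M$ of this segment. So we can fix $M\ge\Lambda$ such that (S1) and (S2) hold for all large $n$.

Now let $\rho$ be given. The segment $x^*+[\delta/\rho,\delta]e_i$ also has positive distance from $\Omega_F$. Together with condition 1, this shows that $(x,i,\delta)$ is a $\rho$-needle for all large $n$. Theorem 3 now applies. ∎

### Proof of Theorem 2

The hypotheses extend from integer to real profiles, since every nonempty set defined by rational linear equations and strict inequalities contains a rational point.

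Choose three candidates $a,b,c$. Let $F$ consist of three ballot types:
$$1:\ a\succ b\succ\cdots\succ c,\qquad 2:\ b\succ a\succ\cdots\succ c,\qquad 3:\ c\succ\cdots.$$
Consider the profiles $x(\theta,t)=(1-\theta,\ \theta,\ 1-t)$ with $\theta\in[0,1]$ and $t<1$. The two criteria give the following facts.

- Candidate $c$ wins if $t<0$, and loses if $t>0$.
- Candidate $a$ wins if $t>2\theta$.
- Candidate $b$ wins if $t>2(1-\theta)$.

Suppose, for a contradiction, that Lemma 8 applies to no candidate's winning set.

Fix $\theta_0\in[0,1]$, and put $x^*=x(\theta_0,0)$. The defining forms cut the $(\theta,t)$-plane along finitely many lines. So a small neighbourhood of $(\theta_0,0)$ splits into that point, finitely many rays from it, and open sectors between the rays. The winner is constant on each piece.

If $\theta_0<1$, consider the open right quadrant $\theta>\theta_0$, $t>0$ of this neighbourhood. Let $g^+(\theta_0)$ be the winner in its sector adjacent to the vertical ray. We claim that this candidate wins throughout the quadrant.

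Suppose a different candidate $p$ wins somewhere in the quadrant. Then $p\ne c$, and $p$ wins along a ray that approaches $(\theta_0,0)$. Take points $x^{(n)}\to x^*$ on this ray, let $i=3$, and let $r$ be small. For large $n$, subtracting $se_3$ with $s\in[\varepsilon,r]$ moves $x^{(n)}$ into the sector adjacent to the vertical ray. This gives condition 1 of Lemma 8. Adding $se_3$ to $x^*$ gives $c$ a strict majority, which gives condition 2. So Lemma 8 applies to $p$, a contradiction.

In the same way, if $\theta_0>0$, a single candidate $g^-(\theta_0)$ wins throughout the open left quadrant.

Next suppose that $0<\theta_0<1$ and $g^-(\theta_0)\ne g^+(\theta_0)$. Put $p=g^+(\theta_0)$, take $x^{(n)}\to x^*$ in the right quadrant, and let $i=1$. Subtracting $se_1$ from $x^*$ gives $c$ a strict majority, so condition 1 holds for small $r$. For small $s>0$, the point $x^*+se_1$ is a positive multiple of
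$$x\Big(\frac{\theta_0}{1+s},\ \frac{s}{1+s}\Big),$$
which lies in the open left quadrant. So condition 2 holds as well, again a contradiction.

Thus $g^-$ and $g^+$ agree wherever both are defined. Together they define a function $g$ on $[0,1]$. This function is locally constant, because for $\theta\ne\theta_0$ close to $\theta_0$, the small quadrants at $\theta$ lie inside a quadrant at $\theta_0$. Hence $g$ is constant. But the majority criterion gives $g(0)=a$ and $g(1)=b$.

This contradiction shows that Lemma 8 applies to some candidate. The distinguished candidate is part of the input, so both control problems are NP-complete. ∎

### Three examples

**Sets without needles.** There is no needle if membership in $\Omega$ is monotone along every axis-parallel line, or if the complement of $\Omega$ is convex. This recovers the polynomial-time results of [4] for $t$-approval with a fixed number of candidates, and for destructive control under positional scoring rules.

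**Adding can be harder than deleting.** With three ballot types, let
$$\Omega=\{x_2<x_3\}\cup\{x_1=x_2=x_3\}.$$
The triple $((1,1,1),1,1)$ is a $\rho$-needle for every $\rho$. So ADD(Ω) is NP-complete.

In contrast, DEL(Ω) is in P. If $k\ge|V|$, delete everyone. Otherwise it suffices to test the deletion of the $k$ heaviest type-2 voters, or of all of them if there are fewer than $k$.

To see this, note that the test succeeds if some solution ends with $x_2<x_3$, or if some solution deletes only type-2 voters. Any other solution ends with $x_1=x_2=x_3>0$ and deletes a voter of type 1 or 3. Restoring that voter and deleting a kept type-2 voter gives a solution with $x_2<x_3$.

**Partition can be hard when adding and deleting are easy.** Consider plurality with candidates $p,a,b$. Given a PARTITION instance, create voters of weights $2a_l$ with ballot $a\succ p\succ b$. Add two voters of weight $2K+1$, with ballots $p\succ a\succ b$ and $b\succ a\succ p$.

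Candidate $a$ uniquely wins a subelection unless its voters are split evenly by weight and the two additional voters are separated. If $a$ advances, then $p$ loses the final. In the remaining case $p$ and $b$ advance, and $p$ wins. So constructive control by partition of voters is NP-complete under either tie-handling rule.

## 8. Scope

The rule and the candidate set are fixed throughout. The exponents of the polynomial-time algorithms depend on the rule and have not been optimized. The proofs use the fact that the chair has only two choices for each voter. They do not give a dichotomy for weighted manipulation or bribery, where a voter can be assigned any ballot.
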